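# Exact onset of light-induced quantum droplets of lattice bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multimode cavity gives lattice bosons an attraction of strength $V_0$ and tunable range $\xi$, which competes with the hopping $t$ and the on-site repulsion $U$. The resulting droplet region is known from quantum Monte Carlo simulations and from an estimate that puts its edge at $V_0\sim t/\xi$ in one dimension. Here we determine the onset of self-binding exactly for the one-dimensional model with Gaussian attraction. For any range and any repulsion, we prove that once two atoms bind, every number of atoms forms a single droplet. Its density and fragmentation energy are bounded below independently of the atom number. Conversely, no cluster binds before the pair does. We prove this converse for hard-core bosons at any range, and for every $U>0$ at all sufficiently large ranges. In both cases the transition is continuous. At large range it lies at $V_c\simeq5.368\,t/\xi^2$, so droplets survive down to attractions weaker than the earlier estimate by a factor of order $\xi$.

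*Introduction.* Photons scattered into an optical cavity couple atoms across many sites of an optical lattice [1], and in a multimode cavity the range of this coupling can be tuned [2]. Karpov and Piazza [3] showed by quantum Monte Carlo simulation that self-bound droplets then occupy most of the ground-state phase diagram. They estimated the edge of the droplet region by comparing a unit-filled Mott droplet with the uniform superfluid, which gives $V_0\sim t/\xi$ in one dimension (1D). They described the transition to the uniform phase as first order. Later studies of cavity-induced droplets used mean-field theory and fluctuations around it [4,5].

The threshold for self-binding is in general a many-body quantity. In three dimensions, three bosons with a Gaussian attraction bind at 79% of the coupling needed for two [6]. Such Borromean states also occur in 1D mixtures [7]. Sufficient conditions are known for binding by overall attractive potentials in low dimensions [8], and for binding of *some* number of bosons at negative scattering length [9,10]. They do not locate the threshold. In the presence of a strong repulsive core, they also do not distinguish a droplet from a gas of small molecules.

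For identical bosons in 1D there is evidence that the pair is decisive. This is so for the integrable contact attraction [11], and variational studies of helium-like potentials point the same way [12]. The closest result is that of Morera *et al.* [13]. Their density-matrix renormalization group calculations for dipolar lattice bosons found that the liquid appears together with the dimer.

Here we prove this coincidence for the 1D model of Ref. [3]. The proof gives the exact boundary of self-binding and the order of the transition, and it holds for every atom number.

*Model.* We consider $N$ bosons on an infinite chain,

$$
H=t\sum_x (b_{x+1}-b_x)^\dagger(b_{x+1}-b_x)+\frac U2\sum_x n_x(n_x-1)-V_0\sum_{x<y}K(y-x)\,n_xn_y ,\tag{1}
$$

with $K(r)=e^{-r^2/\xi^2}$, $t,V_0>0$ and $0<U\le\infty$. The hopping term includes a constant $2tN$, so a free atom at rest has zero energy. Each pair is counted once, and the on-site part of the cavity potential is included in $U$. For a cavity term summed over all ordered pairs of sites, as in Eq. (1) of Ref. [3], replace $V_0\to2V_0$ and $U\to U-2V_0$.

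Let $E_N\le0$ be the bottom of the $N$-particle spectrum. We order the atoms as $x_1\le\dots\le x_N$ and call $g_i=x_{i+1}-x_i$ the gaps. A pair is bound, $E_2<0$, exactly when $V_0>V_c$, where

$$
\frac{2t}{V_c}=\text{largest eigenvalue of}\quad \mathcal G_{rj}=\sqrt{K(r)K(j)}\left[\frac{4t}{U}+\min(r,j)\right],\qquad r,j\ge1 .\tag{2}
$$

For all $U$ and $\xi$ we have $V_c\le2t(e^{1/\xi^2}-e^{-2/\xi^2})$. At fixed $U$,

$$
\lim_{\xi\to\infty}\frac{V_c\,\xi^2}{t}=2\Lambda_*\approx5.368 .\tag{3}
$$

Here $\Lambda_*\approx2.684$ is the known critical coupling of $-d^2/dx^2-\Lambda e^{-x^2}$ on the half-line with a Dirichlet boundary [14]. The proofs use only $2<\Lambda_*<2.71$, which we derive.

*Method.* For the upper bound on $E_N$, we place two clusters side by side and give the gap between their facing atoms the wave function of the dimer. Only the end atoms change this gap, so the kinetic cost does not grow with the length of the clusters.

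For the lower bound, we use Barta's principle [15] that the local energy of a positive function bounds the spectrum from below. We apply it to $\prod_i f(g_i)$, where $f$ is the zero-energy pair solution at $V_c$. Products over consecutive gaps appear as exact ground states in the model of Jain and Khare [16]. In our case the product cancels the attraction between consecutive atoms and leaves a positive three-body term. The main step is to show that this term outweighs the attraction between all remaining pairs. Complete proofs are in the Supplemental Materials.

*Droplets above the pair threshold.* For every $U$, every $\xi$ and all $k,l\ge1$,

$$
E_{k+l}\le E_k+E_l+E_2 .\tag{4}
$$

If $V_0>V_c$, every way of splitting a droplet therefore costs at least the dimer binding energy $\Delta=-E_2$. For each $N\ge2$ there is a unique ground state at zero total momentum, normalizable in the gaps. Each gap in this state obeys

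$$
\langle g_k\rangle\le\ell\equiv1+\xi\sqrt{\ln(2V_0/\Delta)}+\frac{4t}{\Delta}.\tag{5}
$$

The mean length of the droplet is thus at most $\ell N$. On an open chain of $L$ sites at any filling $N/L\to\nu<1/\ell$, the ground-state energy is $E_N+o(1)$. The energy is independent of the volume, as for a liquid coexisting with the vacuum.

Inequality (4) and the existence of the bound states hold for any $K\ge0$ that vanishes at infinity. In particular, the dipolar model of Ref. [13] binds every number of atoms as soon as it binds two.

*Absence of binding below the pair threshold.* Consider either of the following cases:

- (a) $U=\infty$ and any $\xi>0$.
- (b) $U\ge U_0$ and $\xi\ge\xi_0$, where $U_0>0$ is arbitrary and $\xi_0$ depends only on $U_0/t$.

Then

$$
E_N=0\quad\text{for all }N\text{ and all }V_0\le V_c .\tag{6}
$$

Together with Eq. (4), this shows that droplets of all sizes appear at the single coupling (2). The statement is exact at finite $\xi$. Case (b) includes the large-range regime in which Ref. [3] defines its thermodynamic limit.

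In the same two cases the transition is continuous:

$$
\sup_N\frac{|E_N|}{N}=o(V_0-V_c)\qquad\text{as }V_0\downarrow V_c .\tag{7}
$$

In this limit the mean droplet length per atom diverges, uniformly in $N\ge2$.

*Phase diagram.* The droplets in the window $V_c<V_0\ll t/\xi$ differ from unit-filled Mott droplets. Using $n_xn_y\le(n_x^2+n_y^2)/2$ and $\sum_{r\ge1}K(r)\le\sqrt\pi\xi/2$, the interaction energy is at least $-\sqrt\pi V_0\xi N/2$ whenever $U\ge\sqrt\pi V_0\xi$. Since $E_N<0$, it follows that

$$
\frac1N\sum_x\langle b^\dagger_{x+1}b_x\rangle\ge1-\frac{\sqrt\pi V_0\xi}{4t}.\tag{8}
$$

This nearest-neighbor correlator is the one used in Ref. [3] to identify superfluid droplets. In the window it is close to its maximum even at $U=\infty$, where it vanishes in a unit-filled Mott state. By this criterion, a superfluid-droplet region separates the gas from the Mott droplets at arbitrarily strong repulsion.

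These results do not conflict with the simulations of Ref. [3], which keep $N/L=0.2$ and $L/\xi=4$ fixed. Such a ring cannot hold a droplet of density below $0.2$, so it cannot display the dilute droplets near $V_c$.

*Conclusions and outlook.* We have proved that a bound pair implies a self-bound droplet of any size, for any range of the monotonous cavity attraction. In cases (a) and (b), Eq. (2) is the exact boundary of self-binding and the transition is continuous. The law $V_c\propto\xi^{-2}$ could be tested by releasing a dilute cloud along the lattice at different cavity ranges.

We have not evaluated $\xi_0$, and the converse (6) remains open at finite $U$ and short range. Our arguments rely on the ordering of the atoms and on the sign of the attraction. They do not cover the two-dimensional, sign-changing model of Ref. [3], nor the transitions between its Mott lobes.

**References**

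[1] R. Landig *et al.*, Nature **532**, 476 (2016).
[2] V. D. Vaidya *et al.*, Phys. Rev. X **8**, 011002 (2018).
[3] P. Karpov and F. Piazza, Phys. Rev. Lett. **128**, 103201 (2022); arXiv:2106.13226.
[4] N. Masalaeva, H. Ritsch, and F. Mivehvar, arXiv:2305.16244.
[5] L. Mixa, M. Radonjić, A. Pelster, and M. Thorwart, arXiv:2409.18215.
[6] S. Moszkowski *et al.*, arXiv:nucl-th/0003026.
[7] T. Schnurrenberger, L. Happ, and M. A. Efremov, arXiv:2405.14865.
[8] J. F. Perez, C. P. Malta, and F. A. B. Coutinho, J. Math. Phys. **26**, 2262 (1985).
[9] L. W. Bruch, Phys. Rev. B **13**, 2873 (1976).
[10] R. Seiringer, arXiv:1204.0435.
[11] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).
[12] E. Krotscheck, M. D. Miller, and J. Wojdylo, Phys. Rev. B **60**, 13028 (1999).
[13] I. Morera, R. Ołdziejewski, G. E. Astrakharchik, and B. Juliá-Díaz, Phys. Rev. Lett. **130**, 023602 (2023); arXiv:2204.03906.
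[14] E. Z. Liverts and N. Barnea, arXiv:1104.3680; P. Jeszenszki, A. Yu. Cherny, and J. Brand, arXiv:1802.07063.
[15] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).
[16] S. R. Jain and A. Khare, arXiv:cond-mat/9904121.
[17] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
[18] B. Sutherland, J. Math. Phys. **12**, 246 (1971).

---

# Supplemental Materials

## I. Setting and the two-body problem

### A. Quadratic forms

The hopping matrix elements are non-positive, so $E_N$ is the bottom of the spectrum at zero total momentum. States in this sector are functions of the configuration $X=(g_1,\dots,g_{N-1})$. For $U=\infty$ we keep only configurations with all $g_i\ge1$. At fixed $N$ the Hamiltonian is bounded, and its form on real functions is

$$
\mathcal E_N[\psi]=\sum_X[2tN+W(X)]\psi(X)^2-2t\sum_{e:X\to X'}c_e\,\psi(X)\psi(X').\tag{S1}
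$$

Here $W$ is the interaction energy and $e$ runs over hops to the right. A hop from a site with $n$ atoms to one with $n'$ atoms has $c_e=\sqrt{n(n'+1)}$. It moves the atom with the highest label on its site.

For a positive function $\psi_0$ with local energy $E_{\rm loc}=H\psi_0/\psi_0$, expanding the square gives

$$
\mathcal E_N[\psi_0\Phi]=\sum_XE_{\rm loc}\,\psi_0^2\Phi^2+t\mathcal D,\qquad 
\mathcal D=\sum_ec_e\psi_0(X)\psi_0(X')[\Phi(X)-\Phi(X')]^2 .\tag{S2}
$$

This holds for finitely supported $\Phi$, and for bounded $\Phi$ if $\psi_0$ is normalizable.

### B. The pair threshold

Set $v(0)=U$ and $v(r)=-V_0K(r)$ for $r\ge1$. Then $\mathcal E_2[F]=T[F]+\sum_r v(r)F(r)^2$, with

$$
T[F]=4t\Big[\sum_{r\ge0}F(r)^2-\sqrt2F(0)F(1)-\sum_{r\ge1}F(r)F(r+1)\Big]\ge0 .
$$

Put $\delta=4t/U$, $f(0)=\sqrt2F(0)$, and $f(r)=F(r)$ for $r\ge1$. Then

$$
\frac{\mathcal E_2}{2t}=\frac{f(0)^2}{\delta}+\sum_{r\ge0}[f(r+1)-f(r)]^2-\frac{V_0}{2t}\sum_{r\ge1}K(r)f(r)^2 ,
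$$

where $\delta=0$ means $f(0)=0$. The first two terms have the Green function $\delta+\min(r,j)$. The Birman–Schwinger principle then gives Eq. (2).

From now on $\lambda=V_c/2t$, and $\sqrt K f$ is the positive top eigenvector of $\mathcal G$:

$$
f(r)=\lambda\sum_{j\ge1}[\delta+\min(r,j)]K(j)f(j),\qquad r\ge0 .\tag{S3}
$$

This function is increasing, concave and bounded. We normalize it by $f(1)-f(0)=1$, so that $f(0)=\delta$. Define $\alpha(r)=f(r+1)/f(r)-1$ and $\beta(r)=1-f(r-1)/f(r)$. Equation (S3) implies

$$
\alpha(0)=\frac1\delta,\qquad \beta(r)-\alpha(r)=\lambda K(r)\ \ (r\ge1),\qquad \alpha(r)\ge\lambda\sum_{j>r}K(j).\tag{S4}
$$

### C. Large range

Let $\xi\to\infty$ with $\delta\le\delta_0$, and put $x=r/\xi$. Viewed as a step kernel, $\mathcal G/\xi^2$ converges in Hilbert–Schmidt norm to the operator with kernel $e^{-(x^2+y^2)/2}\min(x,y)$. The convergence is uniform in $\delta$. The top eigenvalue $1/\Lambda_*$ of the limit is simple, so $\lambda\xi^2\to\Lambda_*$ and the eigenvectors converge. This proves Eq. (3).

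The limiting solution satisfies $\varphi''=-\Lambda_*e^{-x^2}\varphi$, with $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi'(\infty)=0$. The limiting operator is positive and has trace $1/2$, so $\Lambda_*>2$. The trial function with derivative $e^{-x^2}$ gives $\Lambda_*\le6\sqrt2/\pi<2.71$.

By Eq. (S3), the slope of $f$ is a tail sum of $Kf$. It therefore converges uniformly to $\varphi'$. Consequently, uniformly for bounded $x$,

$$
\frac{f(r)}{r+\delta}\to\frac{\varphi(x)}x,\qquad (r+\delta)\,\alpha(r)\to\frac{x\varphi'(x)}{\varphi(x)}\ge e^{-x^2}.\tag{S5}
$$

To prove the last inequality, let $\tilde\varphi>0$ solve $\tilde\varphi'/\tilde\varphi=e^{-x^2}/x$. The Wronskian $\varphi'\tilde\varphi-\varphi\tilde\varphi'$ vanishes at $0$ and at $\infty$. Its derivative is

$$
\varphi\tilde\varphi\,e^{-x^2}\left[2+\frac{1-e^{-x^2}}{x^2}-\Lambda_*\right].
$$

The bracket is decreasing, so the Wronskian first rises and then falls. Hence it is non-negative.

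## II. Droplets above the pair threshold

### A. Joining two clusters

Let $N=k+l$. Write $X=(A,r,B)$, where $A$ describes the first $k$ atoms, $B$ the last $l$, and $r=g_k$. Let $n$ be the number of atoms of $A$ on its rightmost site, and $m$ the number of atoms of $B$ on its leftmost site. Then

$$
W(X)=W(A)+W(B)+nm\,v(r)-V_0\mathcal R(r).
$$

Here $\mathcal R(r)=\sum K(r+d)$ runs over the remaining pairs with one atom in each cluster. Their offsets $d\ge1$ depend only on $A$ and $B$.

Call a hop an *end hop* if it moves the right end of $A$ or the left end of $B$. In the isolated clusters, an end hop of $A$ has amplitude $\sqrt n$, evaluated before the hop. An end hop of $B$ has amplitude $\sqrt m$, evaluated after it. Each kind of end hop is an injective map on configurations.

For $\Phi(A,B)\ge0$, write $\langle\,\cdot\,\rangle_\Phi=\sum(\,\cdot\,)\Phi^2$. The Cauchy–Schwarz inequality and $n,m\ge1$ give

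$$
I\equiv\sum_{\text{end hops}}c_e\Phi\Phi'\le\big(\langle n\rangle_\Phi^{1/2}+\langle m\rangle_\Phi^{1/2}\big)\|\Phi\|\le2\langle nm\rangle_\Phi ,\tag{S6}
$$

where $\Phi'$ is the value after the hop.

In the joined system, each end hop connects $r$ and $r+1$ once for every $r\ge0$. Its amplitude is unchanged for $r\ge1$, and is larger by a factor of at least $\sqrt2$ for $r=0$. Every other hop preserves $r$, and its amplitude is not reduced.

Take a normalized $F\ge0$, with $F(0)=0$ if $U=\infty$. Let $\mathcal E_{k,l}$ be the form of the two uncoupled clusters. The kinetic energy of $\Phi F$ exceeds that of $\Phi$ by at most $I\,T[F]/2$. With Eq. (S6) this yields

$$
\mathcal E_N[\Phi F]\le\mathcal E_{k,l}[\Phi]+\langle nm\rangle_\Phi\,\mathcal E_2[F]-V_0\sum_rF(r)^2\langle\mathcal R(r)\rangle_\Phi .\tag{S7}
$$

Minimizing over $F$ and then over $\Phi$ proves Eq. (4), because $E_2\le0$ and $nm\ge1$. Only the sign and decay of $K$ were used.

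### B. The cost of a large gap

Let $V_0>V_c$, and let $F$ be the dimer ground state. Put $r_*=\lceil\xi\sqrt{\ln(2V_0/\Delta)}\rceil\ge1$, so that $V_0K(r_*)\le\Delta/2$. We claim that

$$
\mathcal E_N[\psi]-E_N\|\psi\|^2\ge\frac\Delta2\langle nm\rangle_\psi\qquad\text{if }\psi\text{ is supported in }g_k\ge r_* .\tag{S8}
$$

Set $\Phi^2=\sum_r\psi^2$. Applying Cauchy–Schwarz in $r$ to each hop gives

$$
\mathcal E_N[\psi]\ge\mathcal E_{k,l}[\Phi]-\tfrac12\Delta\langle nm\rangle_\Phi-V_0\langle\mathcal R(r_*)\rangle_\Phi .
$$

The left side of Eq. (S7) is at least $E_N\|\psi\|^2$. It therefore suffices to show that $\sum_rF(r)^2K(r+d)\ge K(r_*+d)$.

Since $V_0\sum_{r\ge1}F^2K\ge\Delta$, we have $V_0\sum_{r\le r_*}F^2K\ge\Delta/2\ge V_0K(r_*)$. For the Gaussian and $r\le r_*$, we also have $K(r+d)/K(r_*+d)\ge K(r)/K(r_*)$. These two facts prove the claim.

### C. Existence and size

Take normalized $\psi_j$ with $(H-E_N)\psi_j\to0$. Let $\chi(g_k)$ rise linearly from $0$ at $g_k=M\ge r_*$ to $1$ at $g_k=2M$. The expansion behind Eq. (S2) gives

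$$
\mathcal E_N[\chi\psi_j]-E_N\|\chi\psi_j\|^2\le o(1)+C_N/M^2 .
$$

Apply Eq. (S8) for each $k$. For large $M$, at least half of the weight of $\psi_j$ stays in the finite set where all gaps are below $2M$. No such sequence tends weakly to zero, so $E_N$ is an isolated eigenvalue by Weyl's criterion. Its eigenvector $\psi$ is unique and positive by the Perron–Frobenius theorem.

For a general $K\ge0$ vanishing at infinity, choose $r_*$ with $V_0N^2\sup_{r\ge r_*}K\le\Delta/2$. Equation (4) then gives Eq. (S8) with $nm$ replaced by $1$, and existence follows in the same way.

To bound the size we use an Agmon-type argument [17]. Take $\chi=\min\{(g_k-r_*)_+,M\}$ and apply Eq. (S2) with $\psi_0=\psi$ and $\Phi=\chi$. Only end hops contribute to $\mathcal D$. Their amplitudes are $\sqrt n$ or $\sqrt m$, evaluated in the configuration with the larger gap, where $\chi\ge1$. Hence

$$
\frac\Delta2\langle nm\chi^2\rangle\le t\mathcal D\le2t\langle nm\chi^2\rangle^{1/2}.
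$$

Thus $\langle\chi\rangle\le4t/\Delta$, and $M\to\infty$ gives Eq. (5).

On an open chain the energy is at least $E_N$. For the upper bound, take a Lipschitz function $\chi$ supported in $[0,1]$ and equal to $1$ on an interval longer than $\nu\ell$. Apply Eq. (S2) in absolute coordinates with $\Phi=\chi(x_1/L)\chi(x_N/L)$. By Eq. (5) the squared norm is at least $cL$, while $\mathcal D\le C\sqrt N/L$. The excess energy is $O(t\sqrt N/L^2)$.

## III. Absence of binding

By monotonicity in $V_0$, it suffices to prove $H\ge0$ at $V_0=V_c$.

### A. Local energy

Take $\psi_0=\prod_if(g_i)\big/\sqrt{\prod_xn_x!}$. Consider a site with $n$ atoms, at distances $g_-$ and $g_+$ from the neighboring occupied sites. If a neighbor is missing, set the corresponding $\alpha$ and $\beta$ to zero.

Collect the right hop from this site, half of its diagonal kinetic term, and half of its on-site repulsion. Their contribution to $E_{\rm loc}/t$ is

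$$
\begin{aligned}
n=1:\quad&1-[1+\alpha(g_-)][1-\beta(g_+)]=\beta(g_+)-\alpha(g_-)+\alpha(g_-)\beta(g_+),\\
n\ge2:\quad&n-n\Big(1+\frac1\delta\Big)[1-\beta(g_+)]+\frac{n(n-1)}\delta\ \ge\ \beta(g_+)-\alpha(g_-)+\frac{2\beta(g_+)+n(n-2)}\delta .
\end{aligned}
$$

Left hops give the mirror expressions. By Eq. (S4), the terms $\beta-\alpha$ sum to $V_c\sum_{g_i\ge1}K(g_i)$ in $E_{\rm loc}$. This cancels the attraction between consecutive atoms. Therefore

$$
E_{\rm loc}\ge2t\Big(\sum_{i=2}^{N-1}J_i-\lambda S\Big),\qquad S=\sum_{j\ge i+2}K(x_j-x_i).\tag{S9}
$$

Writing $a\le b$ for the two gaps adjacent to atom $i$, and $n$ for the occupation of its site,

$$
J_i=\begin{cases}\tfrac12[\alpha(a)\beta(b)+\beta(a)\alpha(b)],&a\ge1,\\ \beta(b)/\delta,&a=0<b,\\ n/\delta,&a=b=0.\end{cases}
$$

We will show, for finitely supported $\psi=\psi_0\Phi$ and some $c_0>0$ independent of $N$, that

$$
\lambda\langle S\rangle\le(1-c_0)\sum_i\langle J_i\rangle+\frac{\mathcal D}4 .\tag{S10}
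$$

Equations (S2) and (S9) then give

$$
\mathcal E_N[\psi]\ge2c_0t\sum_i\langle J_i\rangle+\frac t2\mathcal D\ge0,\tag{S11}
$$

which proves Eq. (6).

### B. Distributing the attraction

A pair $(i,i+p)$ at distance $d$ spans $p$ gaps and has $p-1$ intermediate atoms. We claim that

$$
d^2\ge\frac1{p-1}\sum_{\text{intermediate}}(a^2+b^2+\kappa_pab),\qquad\kappa_2=2,\quad\kappa_p=4(p-2)\ \ (p\ge3).\tag{S12}
$$

For $p=2$ this is an identity. For $p\ge3$, let $d_1$ and $d_2$ be the sums of the odd and even gaps. Then $\sum(a^2+b^2)\le2(d_1^2+d_2^2)$ and $\sum ab\le d_1d_2$. The sum in Eq. (S12) is thus at most $2d^2+4(p-3)d_1d_2\le(p-1)d^2$.

By Jensen's inequality, $K(d)$ is at most the average of

$$
K(a)K(b)\,e^{-\kappa_pab/\xi^2}\tag{S13}
$$

over the intermediate atoms. An atom is intermediate for at most $p-1$ pairs with a given $p$. The total contribution of these pairs to $S$ is therefore bounded by assigning the amount (S13) once to each atom $2,\dots,N-1$.

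### C. Hard-core bosons at any range

Put $q=e^{-1/\xi^2}$, $k_r=q^{r^2-1}$ and $\mu=\lambda q$, so that $\beta(r)-\alpha(r)=\mu k_r$ and $\beta(1)=1$. Write $[r]=(1-q^{2r})/(1-q^2)$. The arithmetic–geometric mean inequality gives $[r]\ge rq^{r-1}$.

*a) Comparison functions.* Given $h_0=0$ and $h_r\ge1$ for $r\ge1$, define $\tilde f$ by $\tilde f(0)=0$, $\tilde f(1)=1$ and $\tilde\alpha(r)=k_{r+1}/h_r$. Then $\tilde\beta(r)=k_r/(h_{r-1}+k_r)$, and $\tilde\beta(r)-\tilde\alpha(r)=\tilde\mu_rk_r$ with

$$
\tilde\mu_r=\frac1{h_{r-1}+k_r}-\frac{q^{2r+1}}{h_r}.
$$

The Wronskian

$$
f(r)\tilde f(r)[\alpha(r)-\tilde\alpha(r)]=\sum_{j\le r}f(j)\tilde f(j)k_j(\tilde\mu_j-\mu)
$$

tends to zero as $r\to\infty$. Hence $\mu\le\sup_r\tilde\mu_r$. If $\tilde\mu_r$ is decreasing, the Wronskian is non-negative, so $\alpha\ge\tilde\alpha$ and $\beta\ge\tilde\beta$.

First take $h_r=[r]$. With $s=r-1$ and $D=q^{2s}(1-q^{s^2})$,

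$$
\tilde\mu_r=1-q^2+\frac1{[r]}\Big[(1-q)q^{2r}+\frac D{[r]-D}\Big].
$$

We have $[r]-D>[s]$ and $D\le(1-q)s^2q^{2s}\le(1-q)q^2[s]^2$. The large bracket is thus at most $(1-q)q^2[r]$. It follows that

$$
\lambda\le(1-q^3)/q,\qquad\alpha(1)=1-\mu\ge q^3 .\tag{S14}
$$

Since $V_c$ increases with $U$, this also proves the bound stated below Eq. (2).

Next take $h_r=[r+1]-k_{r+1}=[r](1+\theta_r)$, where $\theta_r=(1-q^{r^2})/\rho_r$ and $\rho_r=q^{-2r}[r]$. Now

$$
\tilde\mu_r=1-q^2+\frac{1-q}{\rho_r}+\frac q{\rho_r+\rho_r^2/(1-q^{r^2})}.
$$

This decreases with $r$, because $\rho_r/r$ increases and $(1-q^{r^2})/r^2$ decreases. Therefore

$$
\alpha(r)\beta(r)\ge\frac{K(r)^2q^{2r-1}}{[r]^2(1+\theta_r)} .\tag{S15}
$$

By Eq. (S14), we may replace $\theta_1$ by $0$. All other $\theta_r$ are at most $4/27$:

- For $r=2$, $\theta_2=q^4(1-q^2)\le4/27$.
- For $r=3$, $\theta_3\le q^4(1-q^9)/3\le\frac3{13}(\frac4{13})^{4/9}<0.14$.
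- For $r\ge4$, $\theta_r\le q^r(1-q^{r^2})/r\le(r+1)^{-1-1/r}<0.14$.

Furthermore, $q^{-a(b-1)}[ab]/[a]=\sum_{j=0}^{b-1}\cosh\big(a(2j-b+1)/\xi^2\big)\ge q^{1-b}[b]$. Put $z=q^{ab}$. The arithmetic–geometric mean inequality and Eq. (S15) give

$$
J_i\ge\frac{27}{31}K(a)K(b)\frac{(1-q^2)z}{1-z^2}.\tag{S16}
$$

The factor $27/31$ can be omitted when $a=b=1$.

*b) The attraction.* Since all gaps are at least $1$, we can sharpen Eq. (S12). Keeping the two end gaps and the $p-2$ products $g_jg_{j+2}$ gives

$$
\sum(a^2+b^2)\le2(d_1^2+d_2^2)-(4p-6).
$$

As $4p-6\ge3(p-1)$ for $p\ge3$, the amount (S13) gains a factor $q^3$.

For $p=3$, with gaps $g,g',g''$, we use instead that $d^2$ is at least the mean of $2g^2+g'^2+4gg'+2$ and $2g''^2+g'^2+4g''g'+2$. This gains the factor $q^2(q^{a^2}+q^{b^2})/2$. That factor is at most $(q^3+qz^2)/2$, because $q^{a^2-1}+q^{b^2-1}\le1+q^{2ab-2}$.

Thus $S\le\sum_iQ_i$, with

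$$
Q_i=K(a)K(b)\Big[z^2+\frac{z^4(q^3+qz^2)}2+\frac{q^3z^8}{1-z^4}\Big].
$$

*c) Comparison.* Equations (S14) and (S16) give $\lambda Q_i/J_i\le\frac{31}{27}\Theta$, where

$$
\Theta=\omega(q)(1-z^2)\Big[z+\frac{z^3(q^3+qz^2)}2+\frac{q^3z^7}{1-z^4}\Big],\qquad\omega(q)=1+\frac1{q(1+q)} .
$$

If $a=b=1$, the prefactor is absent and $z=q$. Then $\Theta=(1-q^3)[1+q^5/(1-q^4)]\le1-q^3+q^5<1$.

Otherwise $\sqrt z\le q\le1$. The functions $\omega$, $q\omega$ and $q^3\omega$ are convex, so at fixed $z$ it suffices to check the two endpoints. At $q=1$,

$$
\Theta=\frac32\Big[z-\frac{z^3}2+\frac{z^7(1-z^2)}{2(1+z^2)}\Big]\le\frac32\Big[\Big(\frac23\Big)^{3/2}+\frac{27}{1024}\Big]<0.86 .
$$

At $q=\sqrt z$, use $z\omega\le z+\frac12$, $q\omega\le\frac32$, $z+z^2\le1+z^2$ and $2z\le1+z^2$. These give

$$
\Theta\le\Big(z+\frac12\Big)(1-z^2)+\frac34z^3\le\frac{47}{54},
$$

where the cubic is maximal at $z=2/3$. Since $\frac{31}{27}\cdot\frac{47}{54}=\frac{1457}{1458}<1$, Eq. (S10) holds with $c_0=\min(1/1458,\,q^3-q^5)$. This proves case (a).

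### D. Moving one atom

The following estimate is used in Secs. III E and IV. Fix an integer $M\ge1$ and all atoms except atom $j<N$. Suppose that $g_{j-1}+g_j>2M$, with $g_0=\infty$. Let $X_r$ be the configuration with $g_j=r$, for $r\le M$. We call this set of configurations a *line*.

Along the line, the factor $f(g_{j-1})$ changes by at most a factor of $2$, by concavity. The factorials can only reduce $\psi_0(X_0)$. Thus $\psi_0(X_a)\le2[f(a)/f(r)]\psi_0(X_r)$ for $a\le r$. Writing $\Phi(X_a)-\Phi(X_r)$ as a sum of at most $M$ differences gives

$$
\psi(X_a)^2\le8\frac{f(a)^2}{f(r)^2}\psi(X_r)^2+8M\mathcal D_{\rm line},\qquad a\le r\le M .\tag{S17}
$$

Here $\mathcal D_{\rm line}$ is the part of $\mathcal D$ from hops along the line.

### E. Finite repulsion

Let $0<\delta\le\delta_0=4t/U_0$. We choose constants $k_0$, $Y$ and $M$ in this order, and then take $\xi$ large. No choice depends on $N$ or $\delta$, and the constants $c,C$ depend only on $\delta_0$. We may assume $2\le\lambda\xi^2\le2.71$.

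*a) Lower bounds.* Put $\gamma=(\alpha+\beta)/2\ge\alpha$. Then $J_i\ge\alpha(a)\gamma(b)$ whenever $b\ge1$. For fixed $Y\ge10$ and large $\xi$,

$$
\alpha(r)\ge\frac{0.99K(r)}{r+\delta}\ \ (r\le Y\xi),\qquad
\gamma(r)\ge\frac{0.99K(r)}{r+\delta}\ \ (r\ge1),\qquad
\alpha(r)\ge\frac{cK(r)^2}{r+1}\ \ (r\ge0).\tag{S18}
$$

The first bound follows from Eq. (S5), and it implies the second for $r\le Y\xi$. For larger $r$, Eq. (S4) and the convexity of the Gaussian tail give

$$
\gamma(r)\ge\lambda\int_r^\infty K\ge\frac{\lambda\xi^2}2\Big(1-\frac1{2Y^2}\Big)\frac{K(r)}r .
$$

The third bound follows from the first for $r\le\xi$. For $r>\xi$ it follows from $\alpha(r)\ge\lambda\lfloor\xi\rfloor K(r+\xi)$.

*b) Pairs with $p\ge2k_0$.* For each intermediate atom put $\sigma=(a+b)/\xi$ if $b\ge1$, and $\sigma=1/(n\xi)$ if $b=0$. Given a pair $(i,i+p)$, let $k=\lfloor p/2\rfloor$ and select the atoms $i+1,i+3,\dots,i+2k-1$.

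Their adjacent gaps are disjoint, and the pair spans at most $d+1$ sites. The mean $\bar\sigma$ over the selected atoms therefore obeys $k\xi\bar\sigma\le2d+1$. At least half of them have $\sigma\le2\bar\sigma$, so

$$
K(d)\le2e^{-k^2\bar\sigma^2/8}\le\frac4k\sum_{\text{selected}}e^{-k^2\sigma^2/32}.
$$

For a given $p$, an atom is selected at most $k$ times. These pairs thus contribute at most $\sum_iR_i$ to $S$, where

$$
R_i=8\sum_{k\ge k_0}e^{-k^2\sigma^2/32}\le\frac C\sigma e^{-k_0^2\sigma^2/64}.
$$

For $b\ge1$, the third bound in Eq. (S18) gives $J_i\ge ce^{-2\sigma^2}/(\xi\sigma)^2$. Hence $\lambda R_i/J_i\le C\sigma e^{-(k_0^2/64-2)\sigma^2}$. We fix $k_0$ so that this is at most $0.01$ for all $\sigma$.

*c) Pairs with $p<2k_0$.* Put $w=ab/\xi^2$. Then

$$
w\sum_{p\ge2}e^{-\kappa_pw}=e^{-2w}\Big[w+\frac w{2\sinh2w}\Big]\le e^{-2w}\Big(w+\frac14\Big)\le\frac1{2\sqrt e}.
$$

By Eq. (S13), these pairs contribute at most $\sum_iQ_i$ to $S$, where now

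$$
Q_i=K(a)K(b)\min\Big\{2k_0e^{-2w},\ \frac1{2\sqrt e\,w}\Big\}.
$$

Let $a_0=\lceil100\delta_0\rceil$, and note that $2.71/(2\sqrt e)<0.822$. We use Eq. (S18) in four cases.

1. If $a>Y\xi$, then $K(a)\ge e^{-w}$ and $w>Y^2$. This gives $\lambda Q_i/J_i\le Ck_0we^{-w}$. We fix $Y$ so that this is below $0.87$.
2. If $a_0\le a\le Y\xi$, then $\lambda Q_i/J_i\le0.822\,(1.01/0.99)^2<0.87$.
3. If $a<a_0$ and $1\le b\le\xi^{3/2}$, then $(a+\delta)(b+\delta)=ab+O(\xi^{3/2})$. So $\lambda Q_i/J_i\le0.822/0.99^2+O(\xi^{-1/2})<0.87$.
4. If $a=b=0$, then $\lambda(Q_i+R_i)=O(n/\xi)$, whereas $J_i\ge n/\delta_0$.

Call the remaining atoms, with $a<a_0$ and $b>\xi^{3/2}$, *exceptional*. For large $\xi$ we have shown

$$
\lambda S\le0.88\sum_iJ_i+2k_0\lambda\sum_{\text{exceptional}}K(b).\tag{S19}
$$

*d) Exceptional atoms.* Take $M>a_0$, and suppose $g_{i-1}=a$ and $g_i=b$. The mirror case is identical.

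If $g_{i-2}+g_{i-1}\le2M$, then $J_{i-1}$ is bounded below by a positive constant depending only on $M$ and $\delta_0$. Since $\lambda=O(\xi^{-2})$, the exceptional term is at most $0.01J_{i-1}$ for large $\xi$. Each atom is used in this way at most twice.

Otherwise, apply Eq. (S17) with $j=i-1$ and $r=M$. For large $\xi$, Eq. (S5) gives $f(a)/f(M)\le C/M$. Also $\gamma(b)\ge\lambda K(b)/2$, so $J_i(X_M)\ge c\lambda K(b)/M$. Therefore

$$
2k_0\lambda K(b)\sum_{a<a_0}\psi(X_a)^2\le\frac{Ck_0}MJ_i(X_M)\,\psi(X_M)^2+16k_0a_0M\lambda\,\mathcal D_{\rm line}.
$$

Fix $M$ so that the first coefficient is at most $0.01$. For large $\xi$ the second is at most $1/8$. Including the mirror case, each pair $(X_M,i)$ occurs at most once, and each hop lies on at most two lines.

Summing and using Eq. (S19) gives Eq. (S10) with $c_0=0.09$. This proves case (b).

## IV. Continuity of the transition

Fix $U$ and $\xi$ as in case (a) or (b). Let $\mathcal E_N^c$ be the form at $V_c$, and let $\mathcal K=S+\sum_jK(g_j)$. We show that for every $\eta>0$ there is a constant $C_\eta$, independent of $N$, such that every normalized $\psi$ obeys

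$$
\langle\mathcal K\rangle\le2\eta N+C_\eta\,\mathcal E_N^c[\psi].\tag{S20}
$$

By Eqs. (S10) and (S11), each of $\langle S\rangle$, $\sum_j\langle J_j\rangle$ and $\mathcal D$ is bounded by a constant times $\mathcal E_N^c$. Choose $r_0$ with $K(r_0)\le\eta$. Gaps $g_j\ge r_0$ then contribute at most $\eta N$. It remains to count the shorter gaps.

Let $M>r_0$. If $g_{j-1}+g_j\le2M$, then $J_j$ is bounded below by a positive constant, so these gaps are controlled by $\mathcal E_N^c$. For the others, average Eq. (S17) over $r_0\le r\le M$. Then sum over $a<r_0$, over lines, and over $j$. The expected number of these gaps is at most

$$
\frac{8r_0N}{M-r_0}+8Mr_0\mathcal D .
$$

Taking $M$ large proves Eq. (S20).

Now let $\psi$ be the ground state at $V_0=V_c+\epsilon$, with $0<\epsilon\le1/(2C_\eta)$. Then $0>E_N\ge\mathcal E_N^c[\psi]-\epsilon\langle\mathcal K\rangle$. Equation (S20) gives $\langle\mathcal K\rangle\le4\eta N$, and hence $E_N\ge-4\eta\epsilon N$. This is Eq. (7).

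The same bound shows that the fraction of gaps shorter than any fixed length tends to zero. The mean length per atom therefore diverges.

## V. Other envelopes in the continuum

Without the lattice, the coincidence of the thresholds for impenetrable bosons holds for many envelopes. Consider $-t\sum_i\partial_i^2-V_0\sum_{i<j}K(x_j-x_i)$ on $x_1<\dots<x_N$, with Dirichlet conditions. Assume that $K>0$ is smooth and $\int_0^\infty xK\,dx<\infty$. Assume also that the derivative of $x^2K$ is positive below some $x_0$ and negative above it. The Gaussian and the exponential are examples.

At the pair threshold $V_0=2t\lambda$, the equation $\varphi''=-\lambda K\varphi$ has a bounded positive solution with $\varphi(0)=0$. Put $u=\varphi'/\varphi$ and $\zeta=xu$. Then $0<\zeta<1$, with limits $1$ at the origin and $0$ at infinity. With dots denoting derivatives in $\ln x$,

$$
\ddot\zeta=(1-2\zeta)\dot\zeta-\lambda\,\frac{d(x^2K)}{d\ln x}.
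$$

If $\dot\zeta\ge0$ at some $x\le x_0$, then $\dot\zeta>0$ at all smaller $x$, which contradicts the limit at the origin. If $\dot\zeta\ge0$ at some $x\ge x_0$, then $\dot\zeta>0$ at all larger $x$, which contradicts the limit at infinity. Thus $\zeta$ decreases, and $1/u=x/\zeta$ is superadditive.

Now take the full pair product $\prod_{i<j}\varphi(x_j-x_i)$, of the form used by Sutherland [18]. With $a=x_j-x_i$ and $b=x_k-x_j$, its local energy is

$$
2t\sum_{i<j<k}u(a)u(b)u(a+b)\left[\frac1{u(a+b)}-\frac1{u(a)}-\frac1{u(b)}\right]\ge0 .
$$

Hence, for every $N\ge2$, the energy $E_N$ is negative exactly when the pair is bound.
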